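\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Best Constants in the Hyers-Ulam Theorem]
{The Largest Coordinate and the Best Constants in the Hyers-Ulam Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex functions, approximately convex functions, Hyers-Ulam
Theorem, best constants}
\subjclass{Primary: 26B25, 41A44; Secondary: 39B72, 52A40}

\begin{abstract}
Let $n\ge1$ and $B\ge2$. Dilworth, Howard and Roberts found the best constant
in the Hyers-Ulam stability theorem for functions of $n$ variables which satisfy
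the $B$-point Jensen inequality up to a fixed error. We give a short proof of
their theorem. The upper bound comes from one partition of the coordinates of
the simplex, and the lower bound from an explicit function of the largest
coordinate. The extremal approximately convex function is not needed, but we
also give a short proof of their formula for it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge1$ and $B\ge2$ are integers. Let $\Delta_n$ be the simplex of
all vectors $x=(x(0),\dots,x(n))$ with nonnegative coordinates of sum $1$. We
write $e(0),\dots,e(n)$ for its vertices and $\overline{x}$ for its barycenter,
and we put
\[
\|x\|=\max_j x(j),\qquad \supp x=\{j: x(j)>0\}.
\]
Given $\varepsilon>0$, a real function $f$ on a convex set $U$ is called
\emph{$\varepsilon$-convex with respect to $\Delta_{B-1}$} if
\begin{equation}\label{eq:def}
f\Big(\sum_{k=1}^B t_kx_k\Big)\le\sum_{k=1}^B t_kf(x_k)+\varepsilon
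\end{equation}
for every convex combination of points $x_1,\dots,x_B\in U$. Zero weights are
allowed, so shorter combinations are included. When $\varepsilon=1$ we simply say
that $f$ is \emph{approximately convex}. Finally, set
\begin{equation}\label{eq:kappa}
\begin{gathered}
N=n+1,\qquad \ell=\lfloor\log_Bn\rfloor,\qquad
s=\Big\lceil\frac{B(N-B^\ell)}{B-1}\Big\rceil,\\
\kappa(n,B)=\ell+\frac sN .
\end{gathered}
\end{equation}
Since $B^\ell<N\le B^{\ell+1}$, we have $1\le s\le N$.

Dilworth, Howard and Roberts \cite{DHR} proved that every function satisfying
\eqref{eq:def} on a convex subset of $\R^n$ is within
$\kappa(n,B)\varepsilon/2$ of a convex function, and that the constant cannot be
lowered. They first identify the largest approximately convex function $E$ on
$\Delta_n$ which vanishes at the vertices; its values are minima of integer
programs. They then show that $E$ is piecewise linear, lower semi-continuous and
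concave, conclude that its maximum is at $\overline{x}$, and solve the integer
program there. Our proof needs none of these steps.

In Section~2 we show that an approximately convex function which vanishes at the
vertices of $\Delta_n$ is at most $\kappa(n,B)$, and we attain this bound with a
function of $\|x\|$ alone. This example is the main new ingredient. In Section~3
we deduce the stability theorem by the usual convex envelope argument and discuss
the sources of the ideas. Section~4, which is not used in that proof, recovers
the formula for $E$.

The book \cite{HIR} gives the history of the problem, and \cite{DHR3} develops a
more general theory by means of trees and measures. Numbered results of
\cite{DHR} are quoted from its arXiv version.

\section{Approximately Convex Functions on the Simplex}

\begin{proposition}\label{prop:upper}
If $h\colon\Delta_n\to\R$ is approximately convex and $h(e(j))\le0$ for all $j$,
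then $h\le\kappa(n,B)$ on $\Delta_n$.
\end{proposition}

\begin{proof}
Every convex combination of $B^m$ points of $\Delta_n$ satisfies
\begin{equation}\label{eq:iterate}
h\Big(\sum_{i=1}^{B^m}t_ix_i\Big)\le\sum_{i=1}^{B^m}t_ih(x_i)+m.
\end{equation}
This follows by induction on $m$: split the terms into $B$ groups of $B^{m-1}$,
and apply \eqref{eq:def} to the centers of mass of the groups of positive weight.

Fix $x\in\Delta_n$. We divide its $N$ coordinates among $B^\ell$ blocks, some
possibly empty. Each of the $N-s$ largest coordinates gets a block to itself. The
$s$ smallest go into the other $B^\ell-(N-s)$ blocks, at most $B$ to a block.
There is room for them, because
\[
s\le B\big(B^\ell-(N-s)\big)\quad\Longleftrightarrow\quad
(B-1)s\ge B(N-B^\ell),
\]
and the second inequality holds by the definition of $s$.

Let $t_i$ be the sum of the coordinates in the $i$th block, and let $x_i$ be the
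restriction of $x$ to that block divided by $t_i$ (any vertex if $t_i=0$). Then
$x=\sum_it_ix_i$. For a block of the first kind $x_i$ is a vertex, so
$h(x_i)\le0$. For a block of the second kind $x_i$ is a convex combination of at
most $B$ vertices, so $h(x_i)\le1$. The blocks of the second kind contain the $s$
smallest coordinates, so their total weight is at most $s/N$. Now
\eqref{eq:iterate} gives $h(x)\le s/N+\ell$.
\end{proof}

To attain this bound, write $a^+=\max\{a,0\}$ and define
\[
L(u)=\Big\lceil\frac{u-1}{B-1}\Big\rceil+\sum_{i\ge0}(u-B^i)^+
\qquad(u\ge0).
\]
The function $L$ is nondecreasing and $L(1)=0$. Since $B^i<N$ exactly when
$i\le\ell$, and since integers may be moved inside the ceiling,
\begin{equation}\label{eq:LN}
L(N)=\Big\lceil\frac{N-1}{B-1}\Big\rceil+(\ell+1)N-\frac{B^{\ell+1}-1}{B-1}
=\ell N+s.
\end{equation}

\begin{lemma}\label{lem:L}
If $u_1,\dots,u_B\ge0$ and $u=u_1+\dots+u_B\ge1$, then
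\[
L(u)\le u+\sum_{k=1}^BL(u_k).
\]
\end{lemma}

\begin{proof}
Both $\lceil a\rceil$ and $a^+$ are subadditive functions of $a$. Hence
\begin{align*}
\Big\lceil\frac{u-1}{B-1}\Big\rceil
=1+\Big\lceil\frac{u-B}{B-1}\Big\rceil
&\le1+\sum_{k=1}^B\Big\lceil\frac{u_k-1}{B-1}\Big\rceil,\\
(u-B^{i+1})^+&\le\sum_{k=1}^B(u_k-B^i)^+\qquad(i\ge0).
\end{align*}
Add all these inequalities to the identity $(u-1)^+=u-1$.
\end{proof}

\begin{proposition}\label{prop:lower}
The function
\[
\Phi(x)=\sup\Big\{\frac{L(u)}{u}: 1\le u\le\frac1{\|x\|}\Big\}
\qquad(x\in\Delta_n)
\]
is approximately convex, vanishes at the vertices, and satisfies
$\Phi(\overline{x})\ge\kappa(n,B)$.
\end{proposition}

\begin{proof}
Since $1\le1/\|x\|\le N$, we have $0\le\Phi\le L(N)$. At a vertex only $u=1$ is
allowed, so $\Phi=0$ there. At $\overline{x}$ we may take $u=N$, and
\eqref{eq:LN} gives $\Phi(\overline{x})\ge\kappa(n,B)$.

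Let $x=\sum_{k=1}^Bt_kx_k$ be a convex combination in $\Delta_n$, and let
$1\le u\le1/\|x\|$. All coordinates are nonnegative, so $t_k\|x_k\|\le\|x\|$, and
therefore $t_ku\le1/\|x_k\|$. It follows that
\[
L(t_ku)\le t_ku\,\Phi(x_k).
\]
Indeed, if $t_ku\ge1$ this holds by the definition of $\Phi$, and otherwise the
left side is at most $L(1)=0$. By Lemma~\ref{lem:L},
\[
\frac{L(u)}u\le1+\frac1u\sum_{k=1}^BL(t_ku)\le1+\sum_{k=1}^Bt_k\Phi(x_k).
\]
Take the supremum over $u$.
\end{proof}

\begin{remark}
In the classical case $B=2$ even $L$ can be avoided, by using
\[
\Psi(x)=\max_{m\in\mathbb{Z}}\big(m+1-2^m\|x\|\big)
\]
in place of $\Phi$. This function vanishes at the vertices, and the choice
$m=\ell+1$ gives $\Psi(\overline{x})\ge\ell+2-2^{\ell+1}/N=\kappa(n,2)$. If
$z=tx+(1-t)y$ with $0\le t\le1$, then $2\|z\|\ge t\|x\|+(1-t)\|y\|$. Thus, for
every $m$,
\begin{align*}
m+1-2^m\|z\|&\le1+t\big(m-2^{m-1}\|x\|\big)+(1-t)\big(m-2^{m-1}\|y\|\big)\\
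&\le1+t\Psi(x)+(1-t)\Psi(y),
\end{align*}
and so $\Psi$ is approximately convex.
\end{remark}

\section{Best Constants in the Stability Theorem}

We can now prove the main theorem, which is \cite[Theorem~2]{DHR}.

\begin{theorem}\label{th:main}
Let $f$ be $\varepsilon$-convex with respect to $\Delta_{B-1}$ on a convex set
$U\subseteq\R^n$. There are convex functions $g,g_0\colon U\to\R$ with
\[
g\le f\le g+\kappa(n,B)\varepsilon\qquad\text{and}\qquad
|f-g_0|\le\frac{\kappa(n,B)\varepsilon}{2}
\]
on $U$. In neither assertion can $\kappa(n,B)$ be replaced by a smaller number.
\end{theorem}

\begin{proof}
By scaling we may take $\varepsilon=1$. Write $\kappa=\kappa(n,B)$. For $x\in U$
let
\[
g(x)=\inf\sum_jt_jf(x_j),
\]
the infimum being over all representations $x=\sum_jt_jx_j$ of $x$ as a finite
convex combination of points of $U$.

Representations with $n+1$ terms suffice, by Carath\'eodory's argument. If there
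are more terms, choose numbers $c_j$, not all zero, with $\sum c_j=0$ and
$\sum c_jx_j=0$. After a change of sign we may assume $\sum c_jf(x_j)\le0$.
Replace $t_j$ by $t_j+\lambda c_j$, where $\lambda\ge0$ is as large as possible
with all weights nonnegative. This removes a term without increasing
$\sum t_jf(x_j)$.

For $x_0,\dots,x_n\in U$, the function
\[
h(y)=f\Big(\sum_{j=0}^ny(j)x_j\Big)-\sum_{j=0}^ny(j)f(x_j)
\qquad(y\in\Delta_n)
\]
is approximately convex and vanishes at the vertices, so $h\le\kappa$ by
Proposition~\ref{prop:upper}. Hence $f-\kappa\le g\le f$, and in particular $g$
is finite. It is convex because a convex combination of representations is again
a representation. Put $g_0=g+\kappa/2$.

For sharpness take $f=\Phi$ and $U=\Delta_n$, regarded as a subset of $\R^n$ by
dropping a coordinate. Suppose that $g$ is convex and $g\le\Phi\le g+c$. Then
$g\le0$ at the vertices, hence at $\overline{x}$, and so
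$c\ge\Phi(\overline{x})\ge\kappa$ by Proposition~\ref{prop:lower}. If $g_0$ is
convex and $|\Phi-g_0|\le c/2$, apply this to $g=g_0-c/2$.
\end{proof}

The $\varepsilon$-convex functions of Hyers and Ulam \cite{HU} are those with
$B=2$.

\begin{corollary}
For $\varepsilon$-convex functions on convex subsets of $\R^n$, the best constant
in both assertions of Theorem~\ref{th:main} is
\[
\kappa(n,2)=\lfloor\log_2n\rfloor
+\frac{2\big(n+1-2^{\lfloor\log_2n\rfloor}\big)}{n+1}.
\]
\end{corollary}

\begin{remarks}
1. Before \cite{DHR}, Green \cite{G} had found the value $\kappa(2,2)=5/3$, and
Cholewa \cite{C} the upper bound $\lceil\log_2(n+1)\rceil$. The lower bound
$\log_2(n+1)$ was obtained from the entropy function in \cite{DHR2}.

2. The reduction to the simplex in the proof of Theorem~\ref{th:main} is the one
used in \cite{C} and \cite{DHR}, and the iteration \eqref{eq:iterate} is
standard. The partition in Proposition~\ref{prop:upper} corresponds to the
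exponents $\ell$ and $\ell+1$ which are found to be optimal at the barycenter in
\cite[Proposition~4]{DHR}. Giving the larger exponent to the smallest coordinates
makes the same choice work at every point.

3. The idea of building approximately convex functions from the largest
coordinate is due to Cholewa and Kominek; see \cite{C} and the account in
\cite{CCP}. The continuous form of their example, $-\log_2\|x\|$, gives the lower
bound $\log_2(n+1)$, which is sharp only when $n+1$ is a power of $2$.
Proposition~\ref{prop:lower} replaces $\log_2u$ by $L(u)/u$. For a positive
integer $u$, the number $L(u)$ is familiar as the least total depth of the leaves
of a $B$-ary tree with $u$ leaves. This motivates the definition but is not used
in the proof.
\end{remarks}

\section{The Extremal Function}

For $x\in\Delta_n$ let
\[
E(x)=\min\Big\{\sum_{j\in\supp x}m(j)x(j):\ m(j)\in\{0,1,2,\dots\},\
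\sum_{j\in\supp x}B^{-m(j)}\le1\Big\}.
\]
The minimum exists because only finitely many choices of $m$ give a value below
any given bound. The constraint is Kraft's inequality from coding theory.

The next theorem collects Proposition~1, Theorem~1 and Proposition~4 of
\cite{DHR}. We verify approximate convexity as is done there. For extremality,
the partition lemma and the induction on the support in \cite{DHR} are replaced
by merging the terms of largest exponent, in the manner of Huffman \cite{H}.

\begin{theorem}\label{th:extremal}
The function $E$ is approximately convex and vanishes at the vertices. Every
approximately convex $h\colon\Delta_n\to\R$ with $h(e(j))\le0$ for all $j$
satisfies $h\le E$. Moreover, $\max E=E(\overline{x})=\kappa(n,B)$.
\end{theorem}

\begin{proof}
At a vertex we may take $m=0$, so $E=0$ there. Let $x=\sum_{k=1}^Bt_kx_k$ be a
convex combination, and let $m_k$ attain the minimum for $x_k$. For
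$j\in\supp x$ put $m(j)=1+\min\{m_k(j): j\in\supp x_k\}$. Then
\[
\sum_{j\in\supp x}B^{-m(j)}\le
\frac1B\sum_{k=1}^B\sum_{j\in\supp x_k}B^{-m_k(j)}\le1,
\]
and so
\[
E(x)\le1+\sum_{j\in\supp x}(m(j)-1)\sum_{k=1}^Bt_kx_k(j)
\le1+\sum_{k=1}^Bt_kE(x_k).
\]

Next, consider any finite convex combination $x=\sum_it_ix_i$ in $\Delta_n$ with
positive weights, and integers $m_i\ge0$ with $\sum_iB^{-m_i}\le1$. We claim that
\begin{equation}\label{eq:merge}
h(x)\le\sum_it_i\big(h(x_i)+m_i\big).
\end{equation}
We use induction on $M=\max_im_i$. If $M=0$ there is only one term and the claim
is trivial. Otherwise, split the $q$ terms with $m_i=M$ into $\lceil q/B\rceil$
nonempty groups of size at most $B$. Replace each group by its center of mass,
carrying the total weight of the group and the exponent $M-1$. By \eqref{eq:def}
this does not increase the right side of \eqref{eq:merge}. The sum
$\sum_iB^{M-1-m_i}$ was an integer plus $q/B$ and is now replaced by its ceiling,
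so it is still at most the integer $B^{M-1}$. Thus the inductive hypothesis
applies, and the claim follows.

Applying \eqref{eq:merge} to $x=\sum_{j\in\supp x}x(j)e(j)$ gives $h\le E$. In
particular $\Phi\le E$, so Propositions~\ref{prop:lower} and~\ref{prop:upper}
yield
\[
\kappa(n,B)\le\Phi(\overline{x})\le E(\overline{x})\le\sup E\le\kappa(n,B).
\qedhere
\]
\end{proof}

\end{document}
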